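\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}[1]{\mathbf{P}^{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Smaller determinantal equations]{Smaller determinantal equations for parametric surfaces with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
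Consider a surface in $\proj3$ parametrized by forms of bidegree $(m,n)$. Under six conditions, Adkins, Hoffman and Wang write its equation as an $mn\times mn$ determinant of moving planes and quadrics. We extend their theorem to other bidegrees, where moving cubics appear. For general simple base points we determine all bidegrees that give a square matrix, and the exact minimal size of a matrix that detects the double curve. With $mn$ base points this size is asymptotic to $4mn/9$, which is below the bound $mn/2$ for any matrix of planes and quadrics. For base points of arbitrary structure and position, we show that a single independence condition suffices for a square matrix.
\end{abstract}

\maketitle

\section{Introduction}

The method of moving surfaces of Sederberg and Chen \cite{SC} writes the equation of a rational surface as a determinant whose rows are syzygies. This paper studies how small the determinant can be made, and which base points can be allowed.

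Put $X=\proj1\times\proj1$, and let $R=\C[s,u,t,v]$ be its bigraded coordinate ring. We consider a rational map
\[
\phi=[a_0,a_1,a_2,a_3]:X\dashrightarrow\proj3,\qquad a_i\in R_{m,n},\quad \gcd(a_0,a_1,a_2,a_3)=1,
\]
whose image is dense in a surface $S$ with irreducible equation $F$. Let $Z$ be the base scheme and $k$ the total multiplicity of the base points. Then
\[
d:=\deg\phi\cdot\deg S=2mn-k.
\]
A base point is \emph{simple} if $Z$ is reduced there. It is a \emph{local complete intersection} (LCI) if the ideal of $Z$ has two local generators there.

\begin{Def}
Fix linearly independent forms $B_1,\dots,B_N\in R$ of one bidegree, the \emph{blending functions}. A \emph{moving surface} of degree $e$ is a polynomial $\sum_i B_iQ_i(x_0,\dots,x_3)$, where the $Q_i$ are forms of degree $e$. It \emph{follows} $\phi$ if $\sum_iB_iQ_i(a_0,\dots,a_3)=0$. For $e=1,2,3$ we speak of moving planes, quadrics and cubics.
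\end{Def}

All moving surfaces below are understood to follow $\phi$. A list of them gives a matrix $M$ with rows $(Q_1,\dots,Q_N)$, and one wants $M$ to be square with $|M|=F^{\deg\phi}$. Nonzero constant factors are ignored throughout. The first validity theorem, for maps without base points, is due to Cox, Goldman and Zhang \cite{CGZ}. Base points were admitted in \cite{BCD} for maps from $\proj2$, and for maps from $X$ in the following result.

\begin{thm}[Adkins, Hoffman and Wang \cite{AHW}]\label{T:AHW}
Let $\phi$ be birational onto $S$, and assume the following.
\begin{enumerate}
\item[B1:] The $a_i$ are linearly independent.
\item[B2:] $k\le mn$.
\item[B3:] All base points are LCI.
\item[B4:] $\langle a_0,\dots,a_3\rangle_{2m-1,2n-1}$ has codimension $k$ in $R_{2m-1,2n-1}$.
\item[B5:] The forms $a_0,a_1,a_2$ define the scheme $Z$.
\item[B6:] The forms $a_0,a_1,a_2$ have no syzygy of bidegree $(m-1,n-1)$.
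\end{enumerate}
Then $F$ is the determinant of $k$ moving planes and $mn-k$ moving quadrics of bidegree $(m-1,n-1)$.
\end{thm}

Extending work of Lai, Chen and Shi \cite{LCS}, Bus\'e and Chen \cite{BC} treat LCI base points in a bidegree $(\mu_0-1,n-1)$ adapted to $\phi$. They show that the matrix is square precisely when the analogue of B6 holds. Chen and Wang \cite{CW} allow arbitrary base points by taking the blending functions in a suitable ideal, an idea that goes back to \cite{ZSCC}. Their matrix is square under analogues of B4 and B6. General base points were studied by Duarte \cite{Du} for $n=1$. The square matrices in these papers have entries of degree at most two, so their size is at least $d/2$.

Our aim is to improve both the hypotheses and the size in Theorem \ref{T:AHW}.

First, let the base points be arbitrary. We obtain a square matrix with entries of degree at most two as soon as the base points impose independent conditions in bidegree $(m-1,n-1)$. If the $a_i$ are general among the forms with the given base points, this matrix has size at most $mn$ and consists of moving planes and quadrics (Theorem \ref{T:arb}). The new point relative to \cite{CW} is that the analogue of B4 holds automatically for such $a_i$, whatever the structure and position of the base points.

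Second, for LCI base points we extend Theorem \ref{T:AHW} to all smaller bidegrees by using moving cubics (Theorem \ref{T:lci}). When $\phi$ is birational, the conditions found are necessary as well as sufficient.

Third, and this is the main result, let $m,n\ge3$ and let $\phi$ be general with $k\le(m+1)(n+1)-5$ general simple base points. We determine every bidegree in which the method gives a square matrix (Theorem \ref{T:class}). We write $F$ as a determinant of planes and quadrics of the least possible size $\lceil d/2\rceil$. With cubics we reach the size
\[
\Big\lceil\frac{d-c^*}{2}\Big\rceil,
\]
where
\begin{equation}\label{E:cstar}
\begin{split}
c^*=\max\{(m-\alpha)(n-\beta):\ &1\le\alpha\le m,\ 1\le\beta\le n,\\
&(3\alpha-m)(3\beta-n)\ge4mn-3k\}.
\end{split}
\end{equation}
No smaller matrix of moving surfaces, of any degrees and with any blending functions, has determinant $F$ and corank at least two along the double curve of $S$ (Theorem \ref{T:main}). If $m,n\to\infty$ and $k/mn\to\kappa$, the minimal size is asymptotic to
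\[
\Big(\frac{1+\sqrt{4-3\kappa}}{3}\Big)^2mn .
\]
For a bicubic surface with nine general base points, a $4\times4$ matrix replaces the $9\times9$ matrix of Theorem \ref{T:AHW}.

We begin with the cohomological tools common to these results.

\section{Line bundles and determinants}\label{S:tools}

The correspondence between determinantal equations and Cohen--Macaulay modules is classical \cite{Be}, and it was applied to moving quadrics in \cite{BC}. Here we combine it with Serre duality.

Let $Y$ be an integral projective Gorenstein surface. Let $\pi:Y\to S\subset\proj3$ be a generically finite morphism, and put $d=\deg\pi\cdot\deg S$. For a line bundle $\cL$ on $Y$ set
\[
\cL(\tau)=\cL\otimes\pi^*\cO(\tau),\qquad \cL'=\omega_Y(1)\otimes\cL^{-1},\qquad
\Gamma(\cL)=\bigoplus_\tau H^0(\cL(\tau)).
\]
Thus $H^i(\cL(\tau))$ is dual to $H^{2-i}(\cL'(-\tau-1))$. Let
\[
\mu_{\cL}:H^0(\cL)^4\to H^0(\cL(1))
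\]
be multiplication by $x_0,\dots,x_3$. The kernel $\cK$ of $\cO_Y^4\to\cO_Y(1)$ satisfies $\wedge^2\cK\cong\cK^\vee(-1)$, and the Koszul complex gives exact sequences
\begin{gather}
0\to\wedge^2\cK\to\cO_Y^6\to\cK(1)\to0,\label{E:K1}\\
0\to\cO_Y(-2)\to\cO_Y(-1)^4\to\wedge^2\cK\to0.\label{E:K2}
\end{gather}

In the applications $\pi$ resolves $\phi$, and $H^0(\cL)$ is the space of blending functions. If $H^0(\cL)$ generates the $\C[x_0,\dots,x_3]$-module $\Gamma(\cL)$, then the relations of this module are exactly the moving surfaces.

\begin{Def}
The bundle $\cL$ is \emph{normalized} if
\[
H^0(\cL(-1))=H^1(\cL(-1))=H^1(\cL)=H^2(\cL)=0.
\]
By duality, $\cL$ is normalized if and only if $\cL'$ is.
\end{Def}

\begin{lem}\label{L:dual}
Let $\cL$ be normalized.
\begin{enumerate}
\item For three linear forms without a common zero on $S$, the kernel of the multiplication $H^0(\cL)^3\to H^0(\cL(1))$ is dual to $H^1(\cL'(1))$. In particular, $H^1(\cL'(1))=0$ if $\mu_\cL$ is injective.
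\item If $H^1(\cL(1))=0$, then $H^1(\cL(\tau))=0$ for all $\tau\ge-1$.
\item If $H^1(\cL(1))=0$, then $\coker\mu_{\cL(\tau)}$ is dual to $\ker\mu_{\cL'(1-\tau)}$ for $\tau\ge1$. This also holds for $\tau=0$ when $H^0(\cL')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal N$ be the kernel of the surjection $\cO_Y^3\to\cO_Y(1)$ given by the three forms. There is an exact sequence
\[
0\to\cO_Y(-2)\to\cO_Y(-1)^3\to\mathcal N\to0.
\]
It gives $H^0(\mathcal N\otimes\cL)\cong H^1(\cL(-2))$, which proves (1).

For $\tau\ge1$ the sheaf $\mathcal N\otimes\cL(\tau)$ is a quotient of a sum of copies of $\cL$, so its $H^2$ vanishes. Hence $H^1(\cL(\tau))^3\to H^1(\cL(\tau+1))$ is onto, and (2) follows.

For $\tau\ge0$, part (2) gives $\coker\mu_{\cL(\tau)}=H^1(\cK\otimes\cL(\tau))$. The dual of this space is $H^1(\wedge^2\cK\otimes\cL'(-\tau))$. In the cases listed in (3), both $H^0$ and $H^1$ of $\cL'(-\tau)$ vanish. So \eqref{E:K1} identifies the dual with $H^0(\cK\otimes\cL'(1-\tau))=\ker\mu_{\cL'(1-\tau)}$.
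\end{proof}

\begin{pro}\label{P:det}
Let $\cL$ be normalized, with $\mu_{\cL'}$ injective. Let $M$ be a minimal presentation matrix of $\Gamma(\cL)$, with one row for each relation.
\begin{enumerate}
\item We have $H^1(\cL(1))=0$ and $R^1\pi_*\cL=0$, and $\Gamma(\cL)$ is generated in degrees $0$ and $1$.
\item The maximal minors of $M$ have zero set $S$ and greatest common divisor $F^{\deg\pi}$.
\item If $H^0(\cL')=0$, the relations have degree at most $2$.
\item The matrix $M$ is square if and only if $H^1(\cL'(1))=0$.
\end{enumerate}
\end{pro}

\begin{proof}
Lemma \ref{L:dual}(1), applied to $\cL'$, gives $H^1(\cL(1))=0$. Then $H^1(\cL(\tau))=0$ for large $\tau$, which forces $R^1\pi_*\cL=0$. So $\cL(\tau)$ and $\pi_*\cL(\tau)$ have the same cohomology. By Lemma \ref{L:dual}(3), the map $\mu_{\cL(\tau)}$ is onto for $\tau\ge1$. This proves (1).

Part (2) holds because $\Gamma(\cL)$ is a module of rank $\deg\pi$ over the coordinate ring of $S$.

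Since $\Gamma(\cL)$ is the full module of sections of $\pi_*\cL$, its only local cohomology modules at the irrelevant ideal are $\bigoplus_\tau H^1(\cL(\tau))$ and $\bigoplus_\tau H^2(\cL(\tau))$, in cohomological degrees $2$ and $3$. If $H^0(\cL')=0$, both vanish for $\tau\ge-1$. Then $\Gamma(\cL)$ is $1$-regular, which gives (3).

By the Auslander--Buchsbaum formula, $M$ is square if and only if $H^1(\cL(\tau))=0$ for all $\tau$. Only $\tau\le-2$ is in question. By duality and Lemma \ref{L:dual}(2) for $\cL'$, this vanishing is equivalent to $H^1(\cL'(1))=0$.
\end{proof}

The degrees of the rows are read off as follows.

\begin{lem}\label{L:shape}
Suppose that $R^1\pi_*\cL=0$, that $H^2(\cL)=0$, and that there is an exact sequence
\[
0\to\bigoplus_{i=1}^N\cO_{\proj3}(-e_i)\to\cO_{\proj3}^N\to\pi_*\cL\to0,\qquad e_i\ge1.
\]
Then $\cL$ is normalized, $N=h^0(\cL)$, all $H^1(\cL(\tau))$ vanish, and $\mu_{\cL(\tau)}$ is onto for $\tau\ge0$. Moreover all $e_i$ are at most $3$. The numbers of $e_i$ equal to $1$, $2$ and $3$ are respectively
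\[
2N+c-d,\qquad d-N-2c,\qquad c:=h^0(\cL').
\]
\end{lem}

\begin{proof}
The first assertions follow by taking cohomology. The equality $H^2(\cL)=\bigoplus_i H^3(\cO(-e_i))$ gives $e_i\le3$. After twisting by $-1$, we see that $h^2(\cL(-1))=c$ counts the $e_i$ equal to $3$. The other two numbers follow from $\sum e_i=d$.
\end{proof}

\section{Base points of arbitrary type}\label{S:arb}

The following lemma will take the place of condition B4.

\begin{lem}\label{L:inj}
Let $U\subset R_{m-1,n-1}$ and $W\subset R_{m,n}$ be any subspaces with $R_{1,1}U\subset W$. Then a general $a\in W^4$ has no nonzero syzygy in $U^4$.
\end{lem}

\begin{proof}
The condition is open, so one such $a$ is enough. We use induction on $\dim U$, the case $U=0$ being trivial. Choose a point $p$ at which some form of $U$ is nonzero. Let $U_p$ and $W_p$ be the subspaces of forms vanishing at $p$, so that $R_{1,1}U_p\subset W_p$.

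The space $W_p$ contains $gU$ for each $g\in R_{1,1}$ with $g(p)=0$. Hence the ideal sheaf $\mathfrak b$ generated by $W_p$ is the maximal ideal at $p$, and it contains the forms of $U$ at every other point.

Take a general $a\in W_p^4$, and let $\Lambda\subset U^4$ be its space of syzygies. By induction, evaluation at $p$ is injective on $\Lambda$. We claim that $\dim\Lambda\le1$.

Choose a sequence of point blow-ups $\sigma:Y\to X$ that makes $\mathfrak b$ invertible and is the ordinary blow-up near $p$. Write $\mathfrak b\cO_Y=\cO_Y(-D-E)$, where $E=\sigma^{-1}(p)$ is disjoint from $D$. The four general forms $a_i$ generate $\cO_Y(1):=\sigma^*\cO(m,n)(-D-E)$, so the sequence \eqref{E:K2} is available. The forms of $U$ are sections of $\mathcal M=\sigma^*\cO(m-1,n-1)(-D)$. Thus for $A,B\in\Lambda$ we have $A\wedge B\in H^0(\wedge^2\cK\otimes\mathcal M^2)$.

The bundle $\mathcal M^2(-2)=\sigma^*\cO(-2,-2)(2E)$ is pulled back from the blow-up of $p$. By duality on that surface, its $H^1$ is dual to $H^1(X,\cI_p)=0$. By \eqref{E:K2}, the section $A\wedge B$ is therefore the contraction of $a$ with four sections of
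\[
\mathcal M^2(-1)=\sigma^*\cO(m-2,n-2)(E-D).
\]
These sections are forms in $R_{m-2,n-2}$. Since $a(p)=0$, we get $A(p)\wedge B(p)=0$, and the claim follows.

If $\Lambda=0$ we are done. Otherwise let $A$ span $\Lambda$, and choose $b\in W^4$ with $A(p)\cdot b(p)\ne0$. Every form in $U^4\cdot a$ vanishes at $p$, so $A\cdot b\notin U^4\cdot a$. Hence multiplication by $a+\varepsilon b$ is injective on $U^4$ for small $\varepsilon\ne0$.
\end{proof}

Now let $\phi$ be arbitrary. Resolve it by blowing up its base points one at a time, including the infinitely near ones. This gives a smooth surface $Y$ with morphisms $\sigma:Y\to X$ and $\pi:Y\to S$. Let $r_i$ be the multiplicity of the linear system at the $i$-th point, and $E_i$ the total transform of the $i$-th exceptional curve. Then
\[
\cO_Y(1)=\sigma^*\cO(m,n)\Big(-\sum r_iE_i\Big),\qquad
\omega_Y=\sigma^*\cO(-2,-2)\Big(\sum E_i\Big),
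\]
and $k=\sum r_i^2$. Let $\bar I$ be the ideal of forms whose pull-backs vanish on $\sum r_iE_i$. Let $J$ be the \emph{adjoint ideal}, of forms whose pull-backs vanish on $\sum(r_i-1)E_i$. Let $\rho$ be the number of independent moving planes with coefficients in $\bar I_{m-1,n-1}$.

\begin{thm}\label{T:arb}
Let $M$ be a minimal presentation matrix of $\Gamma(\cL)$, where $\cL=\omega_Y(1)\otimes\sigma^*\cO(1,1)$.
\begin{enumerate}
\item The matrix $M$ has $mn-\sum\binom{r_i}2+\rho$ columns and entries of degree at most $2$. Its maximal minors have zero set $S$ and greatest common divisor $F^{\deg\phi}$.
\item The matrix $M$ is square, so that $|M|=F^{\deg\phi}$, if and only if
\begin{equation}\label{E:indep}
\dim\bar I_{m-1,n-1}=mn-\sum\binom{r_i+1}2 .
\end{equation}
\item If $a_0,\dots,a_3$ are general in $\bar I_{m,n}$, then $\rho=0$.
\item If $\rho=0$, the rows of $M$ are moving planes and quadrics with blending functions in $J_{m-1,n-1}$. If \eqref{E:indep} also holds, there are $\sum r_i$ planes and $mn-\sum\binom{r_i+1}2$ quadrics.
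\end{enumerate}
\end{thm}

\begin{proof}
The bundle $\cL'=\sigma^*\cO(-1,-1)$ has no cohomology, and hence neither does $\cL(-1)$. The bundle $\cL\otimes\omega_Y^{-1}$ is nef and big, so $H^1(\cL)=H^2(\cL)=0$ by the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La}. Thus $\cL$ is normalized and Proposition \ref{P:det} applies.

By Riemann--Roch, $H^0(\cL)=J_{m-1,n-1}$ has dimension $mn-\sum\binom{r_i}2$. Since $H^0(\cL'(1))=\bar I_{m-1,n-1}$, Lemma \ref{L:dual}(3) shows that $\Gamma(\cL)$ has $\rho$ minimal generators of degree one. This gives (1).

The right side of \eqref{E:indep} is the Euler characteristic of $\cL'(1)$, and $H^2(\cL'(1))=0$. So \eqref{E:indep} says that $H^1(\cL'(1))=0$, which gives (2).

Four general forms in $\bar I_{m,n}$ have the same $Y$ and the same $r_i$ as $\phi$. Therefore (3) is Lemma \ref{L:inj} with $U=\bar I_{m-1,n-1}$ and $W=\bar I_{m,n}$. Part (4) follows from Lemma \ref{L:shape} with $c=0$.
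\end{proof}

\begin{rem}
By Lemma \ref{L:dual}(1), conditions B5 and B6 imply \eqref{E:indep}. So B1--B4 and birationality are not needed for the existence of a square matrix with entries of degree at most two. When \eqref{E:indep} fails, we make no claim about square matrices arising from other line bundles.
\end{rem}

\begin{exa}
Let $2\le e\le m$ and $2\le f\le n$. Take the $a_i$ to be general combinations of the monomials $s^it^j$ with $0\le i\le m$, $0\le j\le n$ and $i/e+j/f\ge1$. The only base point is $s=t=0$, and it is not LCI. Condition \eqref{E:indep} holds, since all omitted monomials have $i<m$ and $j<n$. The $r_i$ come from the Euclidean algorithm for $(e,f)$, so $\sum r_i^2=ef$ and $l:=\sum r_i=e+f-\gcd(e,f)$. The determinant consists of $l$ moving planes and $mn-(ef+l)/2$ moving quadrics.
\end{exa}

\section{Local complete intersection base points and moving cubics}\label{S:lci}

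From now on all base points are LCI, so that $k=\deg Z$. We let $\sigma:Y\to X$ be the blow-up of the scheme $Z$, with exceptional divisor $E$. Locally $Y$ is a divisor $fy_1=gy_0$ in $X\times\proj1$. It follows that $Y$ is Gorenstein with $\omega_Y=\sigma^*\omega_X(E)$, and that
\[
R\sigma_*\cO_Y(E)=\cO_X,\qquad R\sigma_*\cO_Y(-\tau E)=\cI_Z^\tau\quad(\tau\ge0).
\]

It is convenient to shift indices. Put $V_{\alpha,\beta}=R_{\alpha-1,\beta-1}$, and say that a moving surface with coefficients in $V_{\alpha,\beta}$ has \emph{type} $(\alpha,\beta)$. Call a pair of positive integers $(\alpha,\beta)$ \emph{admissible} if $\alpha=m$, or $\beta=n$, or both $\alpha<m$ and $\beta<n$. Equivalently, $H^0$ and $H^1$ of $\cO_X(\alpha-m-1,\beta-n-1)$ vanish. Set
\[
c=(m-\alpha)(n-\beta),\qquad
\chi=\chi_k(\alpha,\beta)=4\alpha\beta-(m+\alpha)(n+\beta)+k.
\]
Expanding gives
\begin{equation}\label{E:chi}
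\chi=2\alpha\beta+c-d,\qquad 3\chi=(3\alpha-m)(3\beta-n)-(4mn-3k).
\end{equation}

Fix an admissible pair. Let $T$ be a set of $j\ge0$ simple base points that impose independent conditions on $V_{\alpha,\beta}$. As blending functions we take a basis of the forms in $V_{\alpha,\beta}$ that vanish on $T$. The conditions we need are these.

\begin{enumerate}
\item[C1:] There are at most $\chi-2j$ independent moving planes with these blending functions.
\item[C2:] There is no nonzero moving plane of type $(m-\alpha,n-\beta)$.
\item[C3:] The scheme $Z\setminus T$ imposes independent conditions on $V_{2m-\alpha,2n-\beta}$.
\end{enumerate}

\begin{thm}\label{T:lci}
If C1--C3 hold, then $F^{\deg\phi}$ is the determinant of a matrix of size $\alpha\beta-j$ formed from
\begin{gather*}
\chi-2j\ \text{moving planes},\qquad d-\alpha\beta-2c+j\ \text{moving quadrics},\\
\text{and}\quad c\ \text{moving cubics}
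\end{gather*}
with these blending functions. Conversely, if $\phi$ is birational onto $S$ and some matrix of this kind has nonzero determinant, then C1--C3 hold.
\end{thm}

\begin{proof}
Let $E_T$ be the part of $E$ over $T$, and put $\cL=\sigma^*\cO(\alpha-1,\beta-1)(-E_T)$. This bundle is normalized, by admissibility and the assumption on $T$. We have
\[
\cL'=\sigma^*\cO(m-\alpha-1,n-\beta-1)(E_T).
\]
Hence $H^0(\cL')=V_{m-\alpha,n-\beta}$ has dimension $c$. Condition C2 says that $\mu_{\cL'}$ is injective, and C3 says that $H^1(\cL'(1))=0$. If $H^1(\cL(1))=0$, then
\[
h^0(\cL(1))=(m+\alpha)(n+\beta)-k-2j=4h^0(\cL)-(\chi-2j),
\]
and C1 says that $\mu_\cL$ is onto. The first assertion now follows from Proposition \ref{P:det} and Lemma \ref{L:shape}.

For the converse, let $\cF$ be the sheaf on $\proj3$ presented by the matrix. The blending functions give a nonzero map $\cF\to\pi_*\cL$, so $F$ divides the determinant. Both have degree $d$, so they are equal. Thus $\cF$ is Cohen--Macaulay of rank one on $S$, and the map is injective.

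The Euler characteristics of $\cF(\tau)$ and $\cL(\tau)$ are quadratic in $\tau$ with leading coefficient $d/2$. They agree at $\tau=0$ and $\tau=-1$, hence everywhere. So $\pi_*\cL/\cF$ has finite length, equal to the length of $R^1\pi_*\cL$. This length is zero, because $\cF$ has depth two and $\pi_*\cL$ is torsion-free on $S$. Lemma \ref{L:shape} now gives C1 and C3, and shows that $\mu_{\cL(1)}$ is onto. Lemma \ref{L:dual}(3) then gives C2.
\end{proof}

\begin{rem}\label{R:B4}
Take $(\alpha,\beta)=(m,n)$ and $T=\emptyset$.
\begin{enumerate}
\item Here C2 is empty and C1 is B4. Given B5, condition C3 is B6 by Lemma \ref{L:dual}(1). So Theorem \ref{T:lci} contains Theorem \ref{T:AHW}. More generally, the cases $\beta=n$, $T=\emptyset$ are the setting of \cite{BC}.
\item By Lemma \ref{L:dual}(3), B4 holds if and only if no nonzero moving plane of type $(m,n)$ has all its coefficients vanishing on $Z$. By Lemma \ref{L:inj}, B4 therefore holds for the general parametrization with any given LCI base scheme.
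\end{enumerate}
\end{rem}

\section{Moving planes for simple base points}\label{S:planes}

Assume for the rest of the paper that $m,n\ge3$. To verify C1 and C2 we must count moving planes. We start from a parametrization with at least $4mn/3$ base points whose syzygies are known, and then remove base points one at a time. The starting point is given by a Hilbert--Burch matrix, as in \cite[Section 4]{BCD}.

Write $m=m_1+m_2+m_3$ with $m_1\ge m_2\ge m_3\ge m_1-1$, and split $n$ in the same way. Put
\[
\cV=\bigoplus_{i=1}^3\cO_X(m_i,n_i),\qquad k_0=c_1(\cV)^2-c_2(\cV)=mn+\sum m_in_i .
\]
Chebyshev's sum inequality gives $k_0\ge 4mn/3$, and clearly $k_0<2mn$. Let $\Sigma$ be the fourfold of pairs $(p,\ell)$, where $p\in X$ and $\ell$ is a line in the fiber of $\cV^\vee$ at $p$. The space $H^0(\cV)$ embeds $\Sigma$ in projective space with degree $k_0$.

Let $\Phi:\cO_X^4\to\cV$ be a general $3\times4$ matrix, and let $a$ be its vector of signed maximal minors. The columns of $\Phi$ are four general hyperplanes. They meet $\Sigma$ transversally in the $k_0$ points $(p,\ell)$ with $\ell\,\Phi(p)=0$. So the base scheme $Z$ of $a$ consists of $k_0$ simple points, at which $\Phi$ has rank two. The Hilbert--Burch theorem gives an exact sequence
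\begin{equation}\label{E:HB}
0\to\cV^\vee\to\cO_X^4\xrightarrow{\ a\ }\cI_Z(m,n)\to0 .
\end{equation}

Let $\Omega$ be the variety of such $\Phi$ together with an ordering of $Z$. We use two facts about the general hyperplane section of an irreducible nondegenerate curve in $\proj r$: its monodromy group is the full symmetric group, and any $r$ of its points are linearly independent \cite[Chapter III, \S1]{ACGH}. Applied to a general curve section of $\Sigma$, they show that $\Omega$ is irreducible, and that any $h^0(\cV)-4$ of the $k_0$ points of $\Sigma$ are linearly independent.

Let $\mathcal Q_k$ be the scheme of tuples $(a;p_1,\dots,p_k)$, where $a\in R_{m,n}^4$ and the $p_i$ are distinct zeros of $a$. Call a tuple \emph{regular} if each differential $da_{p_i}$ has rank two and the evaluation map
\begin{equation}\label{E:reg}
R_{m,n}^4\to\bigoplus_{i=1}^k\C^4/\im da_{p_i}
\end{equation}
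is onto. At a regular tuple the $4k$ equations of $\mathcal Q_k$ have independent differentials, so $\mathcal Q_k$ is smooth there. Forgetting points preserves regularity.

\begin{lem}\label{L:regular}
The tuples in $\mathcal Q_{k_0}$ that come from $\Omega$ are regular.
\end{lem}

\begin{proof}
Differentiating $\Phi a=0$ gives $\im da_p=\ker\Phi(p)$ for $p\in Z$. Let $\cV_0\subset\cV$ be the image of $\Phi$. Dualizing \eqref{E:HB} shows that
\[
\cV_0=\cO_X^4/\cO_X(-m,-n),\qquad \cV/\cV_0\cong\cO_Z .
\]
So the target of \eqref{E:reg} is $\cV_0/\cI_Z\cV$. The map $R_{m,n}^4\to H^0(\cV_0(m,n))$ is onto, since $H^1(\cO_X)=0$. It remains to see that $H^1(\cI_Z\cV(m,n))=0$. This follows by tensoring \eqref{E:HB} with $\cV$, because $H^1(\cV)=H^2(\cV\otimes\cV^\vee)=0$.
\end{proof}

For $0\le k\le k_0$, keeping the first $k$ points maps $\Omega$ into the smooth locus of $\mathcal Q_k$. Let $\cP_k$ be the unique irreducible component that contains the image. It is stable under permutations of $p_1,\dots,p_k$, and forgetting $p_k$ maps it into $\cP_{k-1}$.

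For $j\le k$, consider the moving planes of type $(\alpha,\beta)$ whose coefficients vanish at $p_1,\dots,p_j$. Let $\nu_k(\alpha,\beta,j)$ be the dimension of this space for a general member of $\cP_k$. It is also the minimal dimension on $\cP_k$.

\begin{pro}\label{P:rank}
Let $0\le k\le k_0$. A general member of $\cP_k$ has base scheme exactly $\{p_1,\dots,p_k\}$. For $1\le\alpha\le m$ and $1\le\beta\le n$ the following hold.
\begin{enumerate}
\item If $3\alpha\le m$ or $3\beta\le n$, then $\nu_k(\alpha,\beta,0)=0$.
\item Otherwise put $w_i=(\alpha-m_i)(\beta-n_i)\ge0$. If $0\le j\le\min(k,m+n)$ and $\sum_i\min(j,w_i)\ge2j$, then
\[
\nu_k(\alpha,\beta,j)\le\max\big(\chi_k(\alpha,\beta)-2j,\,0\big).
\]
\end{enumerate}
\end{pro}

\begin{proof}
We use descending induction on $k$.

\emph{The case $k=k_0$.} By \eqref{E:HB}, the moving planes of type $(\alpha,\beta)$ for a member of $\Omega$ are the products $g\Phi$ with
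\[
g=(g_1,g_2,g_3)\in\bigoplus_iV_{\alpha-m_i,\beta-n_i}.
\]
In case (1) this space is zero. In case (2) it has dimension $\sum w_i=\chi_{k_0}(\alpha,\beta)$. If $(p,\ell)$ is one of the $k_0$ points of $\Sigma$, then $g\Phi$ vanishes at $p$ if and only if $g(p)\in\ell$.

We have $j\le m+n\le h^0(\cV)-4$, so the first $j$ of these points are linearly independent. Four hyperplanes through $j$ independent points of $\Sigma$ are parametrized by a vector bundle over an open subset of $\Sigma^j$. It follows that $\Omega\to\Sigma^j$ is dominant. So it suffices to find $j$ points of $\Sigma$ at which the $2j$ conditions $g(p)\in\ell$ are independent.

By the hypothesis on $j$, there are integers $j_i\ge\max(j-w_i,0)$ with $j_1+j_2+j_3=j$. Take $j$ general points of $X$, and let $\ell$ be the $i$-th coordinate axis at $j_i$ of them. The conditions then ask that $g_i$ vanish at $j-j_i\le w_i$ general points. These conditions are independent.

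\emph{The step from $k$ to $k-1$.} Take a general, hence regular, member $(a;p_1,\dots,p_k)$ of $\cP_k$. By induction $\nu_k(m,n,0)\le k$, so B4 holds. By Remark \ref{R:B4}(2), no nonzero moving plane of type $(m,n)$ vanishes at all the $p_i$. Multiplication by a form shows that the same is true for all smaller types.

Let $j<k$ and suppose that $\nu_k(\alpha,\beta,j)>0$. Then some moving plane $A$ of type $(\alpha,\beta)$ vanishes at $p_1,\dots,p_j$ and has $A(p_k)\ne0$. Otherwise, since $\cP_k$ is irreducible and symmetric, all moving planes of this type that vanish at $p_1,\dots,p_j$ would vanish at every $p_i$. Differentiating $A\cdot a=0$ shows that $A(p_k)$ annihilates $\im da_{p_k}$.

By regularity we can choose $b\in R_{m,n}^4$ such that $b(p_i)\in\im da_{p_i}$ for $i<k$, and $b(p_k)$ is general modulo $\im da_{p_k}$. In particular, we may assume that $A(p_k)\cdot b(p_k)\ne0$. The vector $b$ lifts to a tangent vector of $\cP_{k-1}$ at the smooth point $(a;p_1,\dots,p_{k-1})$. Hence there is an analytic arc in $\cP_{k-1}$ with
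\[
a^\varepsilon=a+\varepsilon b+O(\varepsilon^2).
\]
For small $\varepsilon\ne0$, the vector $a^\varepsilon$ has no zero near $p_k$, because $da_{p_k}$ is injective and $b(p_k)\notin\im da_{p_k}$. It has one simple zero near each other $p_i$, and no further zeros. This proves the assertion about the base scheme.

Suppose that our space of moving planes had constant dimension along the arc. Then $A$ would extend to a syzygy $A+\varepsilon A_1+\cdots$ of $a^\varepsilon$, and so $A\cdot b+A_1\cdot a=0$. Evaluation at $p_k$ gives a contradiction. Together with semicontinuity, this proves that
\[
\nu_{k-1}(\alpha,\beta,j)\le\max\big(\nu_k(\alpha,\beta,j)-1,\,0\big).
\]
Since $\chi_{k-1}=\chi_k-1$, the induction is complete.
\end{proof}

\begin{cor}\label{C:general}
Let $k\le(m+1)(n+1)-4$. Then $k\le k_0$, and a general member of $\cP_k$ consists of $k$ general points and four general forms vanishing at them.
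\end{cor}

\begin{proof}
All $m_i$ and $n_i$ are positive, so $H^0(\cV^\vee)=H^1(\cV^\vee)=0$. By \eqref{E:HB} we get $h^0(\cI_Z(m,n))=4$. Hence some $k$ points of $Z$ impose independent conditions on $R_{m,n}$. The tuples with this independence property form an open subset of $\mathcal Q_k$, which therefore meets $\cP_k$. This open subset is a vector bundle over an open subset of $X^k$. It is thus irreducible, and its closure is $\cP_k$.
\end{proof}

\section{General base points and matrices of minimal size}\label{S:main}

In this section $m,n\ge3$ and $0\le k\le(m+1)(n+1)-5$. The scheme $Z$ consists of $k$ general points, and the $a_i$ are general forms vanishing on $Z$. The surface $Y$ is now smooth. With $\Delta=4mn-3k$ we have
\begin{equation}\label{E:bounds}
d\ge(m-1)(n-1)+3,\qquad \Delta\ge(m-3)(n-3)+3 .
\end{equation}
Our lower bounds rest on the next two lemmas.

\begin{lem}\label{L:nodal}
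The morphism $\pi:Y\to S$ is finite and birational. A general plane section of $S$ has only nodes as singularities. The two points of $X$ over each node differ in both coordinates.
\end{lem}

\begin{proof}
These conditions are open, so it suffices to find one parametrization and one plane that satisfy them. Let $a_3$ define a smooth curve $C$, of genus $g=(m-1)(n-1)>0$. Choose a set $Z^+$ of $(m+1)(n+1)-5\ge g$ very general points on $C$, and let $Z$ consist of $k$ of them. Put $\mathcal H=\cO_C(m,n)(-Z)$, a bundle of degree $d$.

The bundle $\cO_C(-2,-2)(Z^+)$ is general of degree $g-5$. Differences of effective divisors of degrees $g-3$ and $2$ form a family of dimension less than $g$. So $\cO_C(-2,-2)(Z^++p+q)$ has no sections, for any $p,q\in C$. By duality $H^1(\mathcal H(-p-q))=0$. Hence $\mathcal H$ is nonspecial and very ample, and $Z$ imposes independent conditions on $R_{m,n}$.

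All sections of $\mathcal H$ come from $R_{m,n}$. So general $a_0,a_1,a_2$ give a general plane projection of $C$, which is birational onto a nodal curve \cite[IV.3.5 and IV.3.10]{Ha}. The secants joining two points of $C$ on a common ruling sweep out a surface, and the center of projection avoids that surface. The nodal curve has degree $d$ and lies in a plane section of $S$. Hence $\deg S=d$ and $\pi$ is birational.

A curve contracted by $\pi$ would be disjoint from the strict transform of $C$. It would give an isomorphism $\cO_C(e,f)\cong\cO_C(\sum z_ip_i)$, with integers $z_i$ not all zero. Very general points satisfy none of these countably many relations. So $\pi$ is finite.
\end{proof}

\begin{Def}
Let $M$ be a square matrix with $|M|=F$, each row of which consists of forms of one positive degree. We say that $M$ \emph{detects the double curve} if it has corank at least two along every curve in the singular locus of $S$.
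\end{Def}

\begin{lem}\label{L:detect}
Such a matrix detects the double curve if and only if the sheaf $\cF$ that it presents is $\pi_*\cL$ for a line bundle $\cL$ on $Y$.
\end{lem}

\begin{proof}
Locally on $S$ we have $\pi_*\cL\cong\pi_*\cO_Y$. This module is cyclic only where $\pi$ is an isomorphism, and $S$ is smooth there. This proves one implication.

Conversely, $\cF$ is Cohen--Macaulay of rank one on $S$. Let $\zeta$ be the generic point of a singular curve, and let $(\cO_\zeta,\mathfrak m)$ be its local ring. By Lemma \ref{L:nodal}, the ring $\cO_\zeta$ has colength one in its normalization $\widetilde\cO_\zeta$. So $\mathfrak m$ is an ideal of $\widetilde\cO_\zeta$.

By hypothesis $\cF_\zeta$ is not free. Its dual therefore equals $\mathrm{Hom}(\cF_\zeta,\mathfrak m)$, which is an $\widetilde\cO_\zeta$-module. The double dual is then one as well, and it equals $\cF_\zeta$ because $\cO_\zeta$ is Gorenstein of dimension one. Since $\cF$ is the intersection of its localizations in codimension one, it is a $\pi_*\cO_Y$-module. Thus $\cF=\pi_*\cL$, where $\cL$ is Cohen--Macaulay of rank one on the smooth surface $Y$. Such a sheaf is invertible.
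\end{proof}

We first settle the original form of the method, in which all monomials of one bidegree are blending functions. We omit the type $(1,1)$, whose matrix is $(F)$.

\begin{thm}\label{T:class}
Let $(\alpha,\beta)\ne(1,1)$ be a pair of positive integers. There exist $\alpha\beta$ moving surfaces of type $(\alpha,\beta)$, of any degrees, with determinant $F$ if and only if $(\alpha,\beta)$ is admissible and
\[
(3\alpha-m)(3\beta-n)\ge4mn-3k,\qquad \alpha\beta\le d .
\]
They then consist of $\chi$ planes, $d-\alpha\beta-2c$ quadrics and $c$ cubics.
\end{thm}

\begin{proof}
Suppose that the matrix exists. Over a node of a general plane section lie two points of $X$, and by Lemma \ref{L:nodal} the vector of monomials takes independent values at them. Both values lie in the kernel of the matrix, so the matrix detects the double curve. The bundle $\cL$ of Lemma \ref{L:detect} is generated by the monomials, and hence equals $\sigma^*\cO(\alpha-1,\beta-1)$. By Lemma \ref{L:shape} it is normalized, so $(\alpha,\beta)$ is admissible. The same lemma gives the numbers of rows of each degree. In particular $\chi\ge0$ and $\alpha\beta\le d$, and \eqref{E:chi} gives the first inequality.

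For the converse we verify C1--C3 with $T=\emptyset$. Since
\[
(2m-\alpha)(2n-\beta)-k=d-\alpha\beta+2c\ge0,
\]
condition C3 holds for general points.

Suppose first that $\alpha\le m$ and $\beta\le n$. Put $\xi=3\alpha-m$ and $\eta=3\beta-n$, so that $\xi\eta\ge\Delta>0$. If $\xi$ and $\eta$ were negative, then $\xi\eta\le(m-3)(n-3)<\Delta$. So both are positive, and C1 follows from Proposition \ref{P:rank}(2) and Corollary \ref{C:general}.

Condition C2 is empty if $\alpha=m$ or $\beta=n$. Otherwise, for the type $(m-\alpha,n-\beta)$ the numbers $\xi,\eta$ become $m-\xi,n-\eta$. If one of these is at most zero, C2 follows from Proposition \ref{P:rank}(1). There remains the case $0<\xi<m$ and $0<\eta<n$. Here $m,n\ge4$, since $m=3$ would make $\xi$ a multiple of $3$, and likewise for $n$. By \eqref{E:bounds},
\[
\Delta-\tfrac14mn\ge\tfrac34(m-4)(n-4)\ge0 .
\]
Consequently
\[
(m-\xi)(n-\eta)\le\frac{(mn/4)^2}{\xi\eta}\le\Delta .
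\]
So $\chi_k(m-\alpha,n-\beta)\le0$, and C2 follows from Proposition \ref{P:rank}(2).

By symmetry, the only case left is $\beta=n$, $\alpha>m$. Here C2 is empty. Condition C1 says that $\mu$ is onto for $\sigma^*\cO(\alpha-1,n-1)$, and this is true for $\alpha=m$ by Proposition \ref{P:rank}. It passes from $\alpha$ to $\alpha+1$ by restriction to a line $\{*\}\times\proj1$ that misses $Z$. Indeed, binary forms of degree $n$ without a common zero generate all forms of degree $2n-1$.
\end{proof}

We can now allow arbitrary blending functions.

\begin{thm}\label{T:main}
Let $m,n\ge3$, and let $\phi$ be a general parametrization with $k\le(m+1)(n+1)-5$ general simple base points. Put $d=2mn-k$, and define $c^*$ by \eqref{E:cstar}.
\begin{enumerate}
\item $F$ is the determinant of a matrix of size $\lceil d/2\rceil$, formed from moving quadrics and at most one moving plane.
\item $F$ is the determinant of a matrix of size $\lceil(d-c^*)/2\rceil$, formed from $c^*$ moving cubics, some moving quadrics, and at most one moving plane.
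\item Both matrices detect the double curve. Every matrix that detects the double curve has size at least $\lceil(d-c^*)/2\rceil$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $1\le\alpha\le m$ and $1\le\beta\le n$ satisfy $\chi\ge0$, with $\alpha$ minimal for the given $\beta$. We will construct a matrix of size $\lceil(d-c)/2\rceil$ with $c$ cubics and at most one plane. Taking $\beta=n$ then gives (1), and also (2) when $c^*=0$. If $c^*>0$, a pair attaining \eqref{E:cstar} has $\alpha$ minimal, and it gives (2).

First note that $\alpha\beta\le d$. If $\beta=n$, this holds because $\alpha=\lceil d/2n\rceil$ and $d\ge n$. The other pairs that we use have $c>0$, and then it follows from \eqref{E:bounds}. So the proof of Theorem \ref{T:class} shows that $\xi,\eta>0$, and that C2 and C3 hold for every $T$.

Since $\chi_k(\alpha-1,\beta)=\chi-\eta$, minimality gives $\chi<\eta\le2n$. Put $j=\lfloor\chi/2\rfloor$. Then $j<n$ and $j\le\chi\le k$. By \eqref{E:chi},
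\[
\alpha\beta-j=\lceil(d-c)/2\rceil>0,
\]
so $T=\{p_1,\dots,p_j\}$ imposes independent conditions on $V_{\alpha,\beta}$.

To obtain C1 from Proposition \ref{P:rank}(2), we need $\sum\min(j,w_i)\ge2j$. We have $\sum w_i=\chi_{k_0}(\alpha,\beta)\ge2j$. It is therefore enough that any two of the $w_i$ have sum at least $j$. There are three cases.
\begin{itemize}
\item If $\xi\ge3$, then $w_i\ge\beta-n_i$. Any two of these numbers have sum at least $\lfloor2\eta/3\rfloor\ge(\eta-1)/2\ge j$.
\item If $\xi=2$, then $w_1=0$, while $w_2$ and $w_3$ differ by at most one. So $w_2,w_3\ge j$.
\item If $\xi=1$, then $m\ge5$, and $\Delta\ge2n-3$ by \eqref{E:bounds}. So $3\chi=\eta-\Delta\le3$ and $j=0$.
\end{itemize}
Theorem \ref{T:lci} now gives the matrix, with $\chi-2j\le1$ planes. It detects the double curve by Lemma \ref{L:detect}.

Finally, let a matrix of size $N$ detect the double curve. The bundle $\cL$ of Lemma \ref{L:detect} is globally generated. Hence $H^2(\cL)=0$ and
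\[
\cL=\sigma^*\cO(\alpha-1,\beta-1)\Big(-\sum z_iE_i\Big)
\]
for some $\alpha,\beta\ge1$ and $z_i\ge0$. Then $\cL'=\sigma^*\cO(m-\alpha-1,n-\beta-1)(\sum z_iE_i)$, so $H^0(\cL')=V_{m-\alpha,n-\beta}$. Let $c'$ be the dimension of this space. Lemma \ref{L:shape} gives
\[
N\le\alpha\beta,\qquad 2N+c'\ge d .
\]
If $c'>0$, then $\alpha<m$, $\beta<n$ and $\chi_k(\alpha,\beta)=2\alpha\beta+c'-d\ge0$. So $c'\le c^*$ in every case, and $N\ge(d-c^*)/2$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The size in part (1) is minimal among all matrices with entries of degree at most two. In part (3) some restriction on the matrix is needed, as the $1\times1$ matrix $(F)$ shows. We do not determine how small a matrix of cubics can be if it fails to detect the double curve.
\item Let $m,n\to\infty$ with $k/mn\to\kappa$, and put $\lambda=\sqrt{4-3\kappa}$. In the limit, the maximum in \eqref{E:cstar} occurs at $\xi/m=\eta/n=\lambda$. So $c^*/mn\to(2-\lambda)^2/9$, and the minimal size is asymptotic to $(1+\lambda)^2mn/9$.
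\end{enumerate}
\end{rem}

\begin{exa}
For bicubic surfaces, Theorem \ref{T:AHW} requires $k\le9$ and gives size $9$. The minimal sizes are as follows.
\[
\begin{array}{c|cccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\deg S&18&17&16&15&14&13&12&11&10&9&8&7\\
\text{size}&9&9&8&8&7&7&6&6&5&4&4&3
\end{array}
\]
For $k=9$ the blending functions are $st,sv,ut,uv$, and the rows are three moving quadrics and one moving cubic. More generally, let $3$ divide $m$ and $n$, and let $k=mn$. Then the type $(2m/3,2n/3)$ gives $mn/3$ quadrics and $mn/9$ cubics, a matrix of size $4mn/9$.
\end{exa}

\begin{exa}
Theorem \ref{T:lci} also applies beyond the range of general points. Let $m,n\ge4$ be even and let $k=5mn/4$, so that $k\le k_0$. By Proposition \ref{P:rank}, a general member of $\cP_k$ has no moving plane of type $(m/2,n/2)$. For this type $\chi=0$, so C1 and C2 hold, and C3 follows from Lemma \ref{L:dual}(1). Hence $F^{\deg\phi}$ is the determinant of $mn/4$ moving cubics.
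\end{exa}

\end{document}
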